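\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}{Question}

\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\forb}{forb}

\title{Forbidden Identity Matrices with Constant Column Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(r,k)$ be the largest number of distinct columns in a $(0,1)$-matrix that has all column sums $r$ and does not have the $k\times k$ identity matrix as a configuration. In 1984 Frankl and Pach proved $f(r,k)\le\binom{r+k-1}{r}$ and conjectured that $f(r,k)$ is the Tur\'an number of $K_k^{(k-1)}$ on $r+k-1$ vertices. We improve their bound for all $r$ and $k$ by showing that the counting bound, the parity bound and de Caen's bound for this Tur\'an number also hold for $f(r,k)$. This proves the conjecture for $r=3$ and every $k$, and whenever a Steiner system $S(r-1,r,r+k-1)$ exists. It also determines $\binom{r+k-1}{r}-f(r,k)$ up to an absolute constant factor for all $r$ and $k$. The full conjecture is not proved.
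\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's problem for complete hypergraphs is posed on a fixed vertex set. Frankl and Pach \cite{FP} found a problem on traces in which the number of vertices is unrestricted, but whose answer appears to be the same. We state it for matrices. A $(0,1)$-matrix is \emph{simple} if its columns are distinct. We write $F\prec A$, and call $F$ a \emph{configuration} of $A$, if some submatrix of $A$ becomes $F$ after its rows and columns are permuted. The number of columns of $A$ is $|A|$, and $I_k$ is the $k\times k$ identity matrix. Put
\[
f(r,k)=\max\{|A| : A\text{ is simple, all its column sums are }r,\ I_k\nprec A\}.
\]
In the language of sets, $f(r,k)$ is the largest size of an $r$-uniform family without $k$ \emph{disjointly representable} members.

Let $C(n,r,r-1)$ be the least number of $r$-subsets of an $n$-set that cover all of its $(r-1)$-subsets. A covering in which each $(r-1)$-subset is covered once is a \emph{Steiner system} $S(r-1,r,n)$. Throughout the paper $n=r+k-1$. Taking complements shows that $\binom nr-C(n,r,r-1)$ is the Tur\'an number $ex(n,K_k^{(k-1)})$. Frankl and Pach proved
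\begin{equation}\label{eq:FP}
\binom nr-C(n,r,r-1)\le f(r,k)\le\binom nr .
\end{equation}

\begin{conj}[Frankl and Pach \cite{FP}]\label{conj}
For all $r,k\ge2$ we have $f(r,k)=\binom nr-C(n,r,r-1)$.
\end{conj}

They verified this for $k=3$ and for $r=2$. The latter case is equivalent to a theorem of Vizing on domination \cite{V}. F\"uredi and Tuza \cite{FT} showed that the upper bound in \eqref{eq:FP} remains valid, and is sharp, when column sums are only required to be at most $r$. Balogh, Keevash and Sudakov \cite{BKS} studied the effect of also forbidding the complement of $I_k$. The function $f$ governs the Tur\'an numbers of stars and matchings as traces \cite{FL,QG,WCGZ}. For $r\ge3$ and $k\ge4$ we know of no published improvement of \eqref{eq:FP}; compare \cite[Section~2]{QG}.

It is convenient to write
\[
\Delta(r,k)=\binom nr-f(r,k).
\]
Then \eqref{eq:FP} gives only $\Delta(r,k)\ge0$, and the conjecture says that $\Delta(r,k)=C(n,r,r-1)$. Our main result is that three classical lower bounds for $C(n,r,r-1)$ are lower bounds for $\Delta(r,k)$.

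\begin{thm}\label{main}
Let $r,k\ge2$.
\begin{enumerate}
\item $\displaystyle\Delta(r,k)\ge\frac1k\binom nr$, with equality if and only if an $S(r-1,r,n)$ exists. In that case the columns of every extremal matrix are the non-blocks of such a system.
\item $\displaystyle\Delta(r,k)\ge\frac{\lceil (k+1)/2\rceil}{\binom{k+1}2}\binom nr$.
\item $\displaystyle\Delta(r,k)\ge\frac{r}{(r+1)(k-1)}\binom nr$.
\end{enumerate}
\end{thm}

For $C(n,r,r-1)$, part (1) is the counting bound, part (2) accounts for parity, and part (3) is due to de Caen \cite{dC}. Table~\ref{tab} lists the consequences. The last line uses no information about the value of the Tur\'an number.

\begin{table}[ht]
\caption{Results}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Range & Result & Statement\\ \hline
$r=3$, all $k$ & Conjecture~\ref{conj} holds & Cor.~\ref{triples}\\ \hline
an $S(r-1,r,n)$ exists & Conjecture~\ref{conj} holds & Cor.~\ref{steiner}\\ \hline
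all $r$ and $k$ & $\Delta(r,k)=\Theta\big(\frac1k\binom nr\big)$ & Cor.~\ref{order}\\ \hline
$k$ fixed, $r\to\infty$ & $f(r,k)\le\big(\frac{k-2}{k-1}+o(1)\big)\binom nr$ & Thm.~\ref{decaen}\\ \hline
at most $r+k$ rows & the conjectured bound holds & Thm.~\ref{few}\\ \hline
\end{tabular}
\end{table}

We do not prove Conjecture~\ref{conj} in full. In particular, for fixed $k\ge4$ and $r\to\infty$ our upper bound does not match the lower bound in \eqref{eq:FP}.

The method has some resemblance to the work of Sali and Spiro \cite{SS} on forbidden pairs. They control a matrix through a largest identity submatrix, using the fact that no further row can be added to it or profitably exchanged with one of its rows. They also use the standard induction, and they reduce problems with bounded column sums to Tur\'an numbers. We attach an identity argument to every column and induct by deleting a random row. The weights we use, and the averaging over a deleted row, are those of Bollob\'as \cite{B}. The random ordering in Section~5 is from Katona's proof \cite{K} of Bollob\'as's inequality, and the second moment step there follows de Caen.

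Section~2 recalls the construction and proves the exchange lemma. Sections~3, 4 and 5 prove the three parts of Theorem~\ref{main}. Section~6 treats matrices with few rows, Section~7 gives applications to stars and matchings, and Section~8 lists some questions.

We identify a column with the set of rows in which it has a 1, and we write $E+x$ and $E-x$ for $E\cup\{x\}$ and $E\setminus\{x\}$. A simple matrix is an \emph{antichain} if no column contains another. A set $T$ of rows is \emph{represented} if for each $t\in T$ some column $E$ has $E\cap T=\{t\}$. Thus $I_{d+1}\prec A$ exactly when some $d+1$ rows are represented. When $k$ is given, $d$ denotes $k-1$, so that $n=r+d$.

\section{Covering Constructions}

The lower bound in \eqref{eq:FP} is the following observation from \cite{FP}.

\begin{prop}\label{cover}
Let $A$ be a simple matrix with row set $V$, where $|V|=n$, and with all column sums $r$. Then $I_k\nprec A$ if and only if the $r$-subsets of $V$ that are not columns of $A$ cover every $(r-1)$-subset of $V$.
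\end{prop}
\begin{proof}
Let $T$ be a $k$-subset of $V$ and let $R=V\setminus T$, so $|R|=r-1$. The only $r$-set that meets $T$ in $\{t\}$ is $R+t$. Hence $T$ is represented exactly when every $r$-set containing $R$ is a column.
\end{proof}

A \emph{witness} for a column $E$ is a set of rows that is disjoint from $E$ and meets every other column. Adding rows outside $E$ to a witness gives another witness. Part (1) of the next lemma is the usual route to the upper bound in \eqref{eq:FP}. Part (2) is an exchange argument.

\begin{lem}\label{witness}
Let $A$ be an antichain with $I_{d+1}\nprec A$, and let $E$ be a column.
\begin{enumerate}
\item $E$ has a witness. Every minimal witness is represented, and so has at most $d$ rows.
\item If $B$ is a witness for $E$ with $|B|=d$ and $e\in E$, then there is a $b\in B$ such that $B-b+e$ meets every column.
\end{enumerate}
\end{lem}
\begin{proof}
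Since $A$ is an antichain, the rows outside $E$ form a witness. If $B$ is a minimal witness and $b\in B$, then some column other than $E$ misses $B-b$. That column meets $B$ in $\{b\}$, which proves (1).

For (2), the set $B+e$ has $d+1$ rows, so it is not represented. The column $E$ meets it in $\{e\}$. Hence for some $b\in B$ no column meets $B+e$ in exactly $\{b\}$. Every column meets $B+e$, so every column meets $B-b+e$.
\end{proof}

\section{Inductive Results}

The standard induction \cite{AS,SS} deletes one row. This destroys constant column sums, so we work with antichains and give the columns weights. Put
\[
w_d(j)=\binom{j+d}{d}^{-1},\qquad \Phi_d(A)=\sum_{E\in A}w_d(|E|).
\]
Let $A$ be an antichain with $I_{d+1}\nprec A$, and let $X$ be its set of nonzero rows. Fix a minimal witness $B(E)\sub X$ for each column $E$. For $x\in X$ define
\[
A_x=\{E-x : E\in A,\ x\notin B(E)\}.
\]
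Note that $E-x\in A_x$ whenever $x\in E$.

\begin{lem}\label{average}
Each $A_x$ is an antichain with $I_{d+1}\nprec A_x$ and with fewer nonzero rows than $A$. If the columns of $A$ are nonzero, then
\[
\sum_{x\in X}\Phi_d(A_x)\ge|X|\,\Phi_d(A).
\]
\end{lem}
\begin{proof}
If $x\notin B(E)$, then $B(E)$ misses $E-x$ and meets $E'-x$ for every other column $E'$. So the sets that define $A_x$ are distinct and form an antichain. As $A_x$ is a submatrix of $A$ without row $x$, the other two assertions about it follow.

Let $|E|=j\ge1$. For the $j$ rows $x\in E$, the column $E$ contributes $w_d(j-1)=\frac{j+d}{j}w_d(j)$ to $\Phi_d(A_x)$. For the $|X|-j-|B(E)|$ rows outside $E\cup B(E)$ it contributes $w_d(j)$. Its total contribution is
\[
\big(|X|+d-|B(E)|\big)w_d(j)\ge|X|\,w_d(j).\qedhere
\]
\end{proof}

Continuing until a zero column appears would give $\Phi_d(A)\le1$, which is the bound of Frankl and Pach. We stop one step earlier, when a column of sum 1 appears. Such a column extends every identity submatrix of the remaining columns.

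\begin{thm}\label{weights}
Let $d\ge0$, and let $A$ be an antichain of nonzero columns with $I_{d+1}\nprec A$. Then
\[
\Phi_d(A)\le\frac d{d+1}.
\]
If $d\ge1$ and equality holds, then all columns have the same sum $j$, and $A$ has at most $j+d$ nonzero rows.
\end{thm}
\begin{proof}
We use induction on $d$ and then on $|X|$. If $d=0$, then $A$ has no columns. So let $d\ge1$ and let $A$ be nonempty.

Suppose that $\{e\}$ is a column, and let $A'$ consist of the other columns. None of them contains $e$, so $I_d\nprec A'$. For $j\ge1$ we have
\[
w_d(j)=\frac d{j+d}\,w_{d-1}(j)\le\frac d{d+1}\,w_{d-1}(j),
\]
with equality only for $j=1$. Therefore
\[
\Phi_d(A)\le\frac1{d+1}+\frac d{d+1}\cdot\frac{d-1}d=\frac d{d+1}.
\]
If equality holds, then all columns have sum 1, and there are at most $d$ of them.

Now suppose that all column sums are at least 2. Every $A_x$ has nonzero columns, so the bound follows from Lemma~\ref{average} and induction. Assume that equality holds. Then it holds for every $A_x$, so each $A_x$ has constant column sum. Let $j\ge2$ be the least column sum of $A$, and let $x$ lie in a column of sum $j$. Then all columns of $A_x$ have sum $j-1$. Consequently
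\begin{equation}\label{eq:eq}
\text{for every column $E$, either $x\in B(E)$, or $x\in E$ and $|E|=j$.}
\end{equation}

Suppose that some column $E$ has $|E|>j$. By \eqref{eq:eq}, $B(E)$ contains every column of sum $j$. Choose $x$ in such a column. By Lemma~\ref{witness}(1), some column $E'$ has $E'\cap B(E)=\{x\}$. By \eqref{eq:eq} we have $|E'|=j$, so $E'\sub B(E)$ and $j=1$, a contradiction. Hence all columns have sum $j$, and \eqref{eq:eq} applies to every $x\in X$. It follows that $X=E\cup B(E)$ for each column $E$, so $|X|\le j+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
If all column sums are $r$, then $\Phi_d(A)=|A|/\binom nr$, so Theorem~\ref{weights} gives the inequality. If equality holds for $A$, then we may take $A$ to have exactly $n$ rows. By Proposition~\ref{cover}, the missing $r$-sets form a covering of size $\frac1k\binom nr=\frac1r\binom n{r-1}$, which is a Steiner system. Conversely, by the same proposition the non-blocks of a Steiner system give equality.
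\end{proof}

\begin{cor}\label{steiner}
If an $S(r-1,r,r+k-1)$ exists, then Conjecture~\ref{conj} holds for $(r,k)$, and $f(r,k)=\frac{k-1}k\binom{r+k-1}r$.
\end{cor}

Hanani \cite{H} showed that an $S(3,4,n)$ exists for all $n\equiv2,4\pmod 6$, so the corollary applies to $r=4$ and every $k\ge5$ with $k\equiv\pm1\pmod6$. The Witt designs $S(4,5,11)$ and $S(5,6,12)$ give $f(5,7)=396$ and $f(6,7)=792$.

Pikhurko \cite{P} proved that there is an absolute constant $c$ such that, for all $n\ge k\ge2$, some family of at most $\frac ck\binom n{k-1}$ sets of size $k-1$ has a member inside every $k$-subset of an $n$-set. For $n=r+k-1$ this says that $C(n,r,r-1)\le\frac ck\binom nr$. Combining it with \eqref{eq:FP} gives the following.

\begin{cor}\label{order}
There is an absolute constant $c$ such that for all $r,k\ge2$,
\[
\frac1k\binom nr\le\Delta(r,k)\le C(n,r,r-1)\le\frac ck\binom nr .
\]
\end{cor}

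\section{Avoiding $I_k$ with Column Sum 3}

For even $k$, parity makes coverings larger than the counting bound. To capture this we rescale the weights so that a column of sum 2 has weight 1. Put $\Psi_d(A)=\binom{d+2}2\Phi_d(A)$. A column of sum 1 then has weight $(d+2)/2$. A column of sum $s\ge2$ has weight $\prod_{i=3}^s\frac i{d+i}$, which does not increase with $d$.

\begin{thm}\label{parity}
Let $d\ge0$, and let $A$ be an antichain with all column sums at least $2$ and $I_{d+1}\nprec A$. Then $\Psi_d(A)\le\lfloor d(d+2)/2\rfloor$.
\end{thm}

When all column sums are 2 this is Vizing's bound \cite{V}, and it follows from Theorem~\ref{weights} by rounding. When there is a larger column we cannot round. Instead we apply Lemma~\ref{average} and show that the larger column forces enough rows to have small degree in the graph formed by the columns of sum 2.

\begin{proof}
Theorem~\ref{weights} gives $\Psi_d(A)\le d(d+2)/2$. This suffices if $d$ is even, or if all column sums are 2. If $d=1$, then $A$ has at most one column, since two incomparable columns contain $I_2$. So let $d\ge3$ be odd, and let $E$ be a column with $|E|\ge3$. We use induction on $d$ and then on $|X|$.

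Let $G$ be the graph on $X$ whose edges are the columns of sum 2, and write $N(x)$ for the neighbourhood of $x$. Suppose that $x$ has degree $j$. The columns of sum 1 in $A_x$ are the $j$ sets $\{u\}$ with $u\in N(x)$. The remaining columns of $A_x$ miss $N(x)$, so $j\le d$ and these columns avoid $I_{d-j+1}$. By induction (on $d$ if $j\ge1$, and on $|X|$ if $j=0$),
\[
\Psi_d(A_x)\le\frac{j(d+2)}2+\left\lfloor\frac{(d-j)(d-j+2)}2\right\rfloor=\frac{d(d+2)-1-g(j)}2,
\]
where $g(j)=j(d-j)$ for even $j$ and $g(j)=j(d-j)-1$ for odd $j$. By Lemma~\ref{average}, it is enough to prove
\begin{equation}\label{eq:goal}
\sum_{x\in X}g(\deg x)\ge0 .
\end{equation}

Let $Y$ be the set of non-isolated vertices of $G$. Call a vertex of $Y$ \emph{full} if it has degree $d$, and \emph{low} otherwise. Isolated vertices contribute $0$ to \eqref{eq:goal}, and full vertices contribute $-1$. A low vertex contributes at least $d-2$, and at least $d-1$ if its degree is even. We may assume that there is a full vertex, so $|Y|\ge d+1$. We use two facts.
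\begin{enumerate}
\item[(a)] The set $E\cap Y$ contains no edge of $G$, because $A$ is an antichain.
\item[(b)] If $y$ is full, then every column meets $N(y)$. Indeed, a column missing $N(y)$ contains a row $v\ne y$. That column and the edges at $y$ would represent $N(y)+v$.
\end{enumerate}

\emph{Case 1: $|Y|=d+1$.} A full vertex is adjacent to all other vertices of $Y$. By (b), $E$ contains some $u\in Y$. If $u$ were full, then (a) would give $E\cap Y=\{u\}$, contrary to (b). So $u$ is low, and it has a non-neighbour in $Y$, which is also low. There are at least two low vertices and at most $d-1$ full ones. The sum in \eqref{eq:goal} is at least $2(d-2)-(d-1)\ge0$.

\emph{Case 2: $|Y|=d+2$.} Each full vertex $y$ has exactly one non-neighbour $y'$ in $Y-y$, and $E\cap Y\not\sub\{y,y'\}$ by (b). Together with (a), this shows that $E\cap Y$ is a nonempty set of low vertices. If $E\cap Y=\{u\}$, then $u$ has a non-neighbour in $Y-u$, and that vertex cannot be full. So there are at least two low vertices.

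If there are at least three, then at most $d-1$ vertices are full, and we finish as in Case~1. If there are exactly two, then there are $d$ full vertices. Since $d$ is odd and the degree sum is even, one of the low vertices has even degree. The sum in \eqref{eq:goal} is then at least $(d-1)+(d-2)-d\ge0$.

\emph{Case 3: $|Y|\ge d+3$.} Let $y$ be any full vertex, and put $O(y)=Y\setminus(N(y)+y)$. Then $|O(y)|\ge2$. By (b), all neighbours of vertices in $O(y)$ lie in $N(y)$. No two vertices $v,v'\in O(y)$ have a common neighbour $u$. Otherwise $uv$, $uv'$ and the edges at $y$ other than $yu$ would represent $N(y)-u+v+v'$. The vertices of $O(y)$ thus have disjoint nonempty neighbourhoods in $N(y)$, so all of them are low.

Choose $v\in O(y)$ and a neighbour $u\in N(y)$ of $v$. If $u$ is full, then it is adjacent to at most $d-2$ of the other $d-1$ vertices of $N(y)$. One of these then lies in $O(u)$ and is low. Whether or not $u$ is full, $N(y)$ contains a low vertex. Hence there are at least three low vertices and at most $d$ full ones. The sum in \eqref{eq:goal} is at least $3(d-2)-d\ge0$.
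\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
If all column sums are $r\ge2$, then $\Psi_d(A)=|A|\binom{d+2}2/\binom nr$. Apply Theorem~\ref{parity} and the identity $\binom{d+2}2-\lfloor d(d+2)/2\rfloor=\lceil(d+2)/2\rceil$.
\end{proof}

\begin{cor}\label{triples}
Conjecture~\ref{conj} holds for $r=3$. For every $k\ge2$,
\[
f(3,k)=\binom{k+2}3-\left\lceil\frac{k+2}3\left\lceil\frac{k+1}2\right\rceil\right\rceil .
\]
\end{cor}
\begin{proof}
Here $n=k+2$, and Theorem~\ref{main}(2) reads $\Delta(3,k)\ge\frac n3\lceil\frac{n-1}2\rceil$. Fort and Hedlund \cite{FH} proved that $C(n,3,2)=\lceil\frac n3\lceil\frac{n-1}2\rceil\rceil$ for all $n\ge3$. Since $\Delta(3,k)$ is an integer and is at most $C(n,3,2)$, the two are equal.
\end{proof}

\section{Avoiding $I_k$ with Large Column Sum}

When $r\ge k$, de Caen's bound is stronger than the counting bound. His proof takes a second moment of the codegrees of $(d-1)$-sets in a $d$-uniform hypergraph on $r+d$ vertices. We have no such hypergraph, since the matrix may have many more than $r+d$ rows.

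We reveal the rows in a random order instead, and stop when a column has been identified by its witness or all columns have been met. The sets revealed before the last step take the place of the $(d-1)$-sets. However many rows the matrix has, at most $r+1$ of them can end the process from a given set.

\begin{thm}\label{decaen}
Let $r,d\ge1$, and let $A$ be a simple matrix with all column sums $r$ and $I_{d+1}\nprec A$. Then
\[
|A|\le\left(1-\frac r{(r+1)d}\right)\binom{r+d}d .
\]
\end{thm}
\begin{proof}
We may assume that $A$ is nonempty. Put $\rho=|A|/\binom{r+d}d$. Add $d$ zero rows, and let $Z$ be the resulting set of rows. By Lemma~\ref{witness}(1), we can fix for each column $E$ a witness $B(E)\sub Z$ with exactly $d$ rows.

Call a set $S\sub Z$ \emph{good} if $B(E)\sub S$ and $S\cap E=\emptyset$ for some column $E$. In that case $E$ is the only column that misses $S$. Call $S$ \emph{dead} if it meets every column, and \emph{open} if it is neither good nor dead. The empty set is open and $Z$ is dead. A superset of a good set is good or dead, and a superset of a dead set is dead. Hence every ordering of $Z$ has a unique open initial segment $S$ whose next row $x$ makes $S+x$ good or dead.

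For an open set $S$, let $\lambda(S)$ and $\mu(S)$ count the rows $x\notin S$ for which $S+x$ is good and dead, respectively. Let
\[
p(S)=\frac{|S|!\,(|Z|-|S|-1)!}{|Z|!}.
\]
This is the probability that a uniformly random ordering starts with the rows of $S$, followed by a prescribed row $x\notin S$. In the sums below, $S$ runs over the open sets with $\lambda(S)+\mu(S)>0$. We have
\begin{equation}\label{eq:total}
\sum_Sp(S)\big(\lambda(S)+\mu(S)\big)=1 .
\end{equation}

The pairs $(S,x)$ with $S$ open and $S+x$ good correspond bijectively to the triples $(E,K,b)$ with $E\in A$, $K\sub Z\setminus(E\cup B(E))$ and $b\in B(E)$. The correspondence is
\[
S=K\cup(B(E)-b),\qquad x=b .
\]
Indeed, the good set $S+x$ determines $E$, and $x\in B(E)$ because $S$ is not good. Conversely, a set $S$ of this form misses $E$ and does not contain $B(E)$. It contains no other $B(E')$, as $B(E')$ meets $E$. So it is open.

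For fixed $E$, the sum of $p(S)$ over all $K$ and $b$ is the probability that all rows of $B(E)$ precede all rows of $E$. This probability is $\binom{r+d}d^{-1}$. Therefore
\begin{equation}\label{eq:first}
\sum_Sp(S)\lambda(S)=\rho .
\end{equation}

We now estimate $\sum_Sp(S)\lambda(S)\mu(S)$ from both sides. Fix $E$ and $K$. The $d$ sets $K\cup(B(E)-b)$ have the same size, and so the same value of $p$. By Lemma~\ref{witness}(2), each of the $r$ rows $e\in E$ makes at least one of them dead. The average of $\mu$ over these $d$ sets is thus at least $r/d$. Summing over $E$ and $K$ and using \eqref{eq:first}, we get
\begin{equation}\label{eq:lower}
\sum_Sp(S)\lambda(S)\mu(S)\ge\frac rd\,\rho .
\end{equation}

Next let $S$ be open, and choose a column $E$ that misses $S$. If $S+x$ is dead, or contains $B(E')$ for some $E'\ne E$, then $S+x$ meets $E$, so $x\in E$. At most one row $x$ has $B(E)\sub S+x$, because $B(E)\not\sub S$. Hence $\lambda(S)+\mu(S)\le r+1$. By the Cauchy--Schwarz inequality with \eqref{eq:total} and \eqref{eq:first},
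\[
\sum_Sp\lambda\mu\le(r+1)\sum_Sp\,\frac{\lambda\mu}{\lambda+\mu}
=(r+1)\left(\rho-\sum_Sp\,\frac{\lambda^2}{\lambda+\mu}\right)\le(r+1)(\rho-\rho^2).
\]
Comparing this with \eqref{eq:lower} gives $1-\rho\ge\frac r{(r+1)d}$.
\end{proof}

This proves Theorem~\ref{main}(3). For $k=3$ it gives $f(r,3)\le(r+2)^2/4$, which is the sharp bound of Frankl and Pach. For $k=4$, together with Tur\'an's construction, it gives
\[
\left(\tfrac59-o(1)\right)\binom r3\le f(r,4)\le\left(\tfrac23+o(1)\right)\binom r3 ,
\]
whereas the upper constant in \eqref{eq:FP} is $1$.

\section{Avoiding $I_k$ with Few Rows}

By Proposition~\ref{cover}, the conjectured bound holds for matrices with $r+k-1$ rows. One further row never helps.

\begin{thm}\label{few}
Let $r,k\ge2$, and let $A$ be a simple matrix with $r+k$ rows, all column sums $r$, and $I_k\nprec A$. Then $|A|\le\binom nr-C(n,r,r-1)$.
\end{thm}
\begin{proof}
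Fix a row $x$, and let $V$ be the set of the other $n$ rows. If $x\notin E$, put $\phi(E)=E$. If $x\in E$, choose a witness $B(E)$ with exactly $d$ rows, which lies in $V$, and put $\phi(E)=V\setminus B(E)$. In both cases $\phi(E)$ is an $r$-subset of $V$ containing $E\cap V$. If $x\in E$, then
\begin{equation}\label{eq:own}
E'\cap V\not\sub\phi(E)\quad\text{for every column }E'\ne E .
\end{equation}
So $\phi$ is injective. It remains to show that the $r$-sets outside its image form a covering.

Suppose not. Then there is an $(r-1)$-set $R\sub V$ such that for every $v\in T=V\setminus R$ we have $R+v=\phi(E_v)$ for some column $E_v$. If $R+x$ is not a column, then no $E_v\cap V$ equals $R$. Since $E_v\cap V$ is a subset of $R+v$ with at least $r-1$ rows, it contains $v$. So $T$ is represented, a contradiction.

If $R+x$ is a column, write $\phi(R+x)=R+z$. For $v\in T-z$ the set $\phi(E_v)$ contains $(R+x)\cap V$, so \eqref{eq:own} forces $x\notin E_v$, and $E_v=R+v$. These columns and $R+x$ represent $T-z+x$, which is again a contradiction.
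\end{proof}

\section{Avoiding Stars and Matchings}

For a graph $F$, let $ex_r(m,\operatorname{Tr}F)$ be the largest number of columns in a simple $m$-rowed matrix that has all column sums $r$ and does not have the incidence matrix of $F$ as a configuration. F\"uredi and Luo \cite{FL} bounded this function for stars, and Qian and Ge \cite{QG} improved their bounds using coverings and \eqref{eq:FP}. Theorem~\ref{main} gives exact values.

\begin{cor}
Let $r\ge3$ and $t\ge2$. Then
\[
ex_r(m,\operatorname{Tr}K_{1,t})\le\frac mr\cdot\frac{t-1}t\binom{r+t-2}{r-1}.
\]
Equality holds if an $S(r-1,r,r+t-1)$ exists and $r+t-1$ divides $m$.
\end{cor}
\begin{proof}
The star appears with centre $x$ exactly when the columns containing $x$, with row $x$ deleted, contain $I_t$. So every row has at most $f(r-1,t)$ ones, and Theorem~\ref{main}(1) gives the bound. For equality, take disjoint copies of the non-blocks of the Steiner system. The columns through any row then give the non-blocks of an $S(r-2,r-1,r+t-2)$.
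\end{proof}

Let $M_k$ be the matching with $k$ edges. Wang, Cheng, Gy\H ori and Zhao \cite{WCGZ} proved that $ex_r(m,\operatorname{Tr}M_k)=f(r-1,k)\,m+O_{r,k}(1)$, and they found the exact value for $r=3$ and large $m$. Corollary~\ref{triples} supplies the coefficient for $r=4$.

\begin{cor}
For every $k\ge2$,
\[
ex_4(m,\operatorname{Tr}M_k)=\left(\binom{k+2}3-\left\lceil\frac{k+2}3\left\lceil\frac{k+1}2\right\rceil\right\rceil\right)m+O_k(1).
\]
\end{cor}

\section{Future Directions}

Apart from Theorem~\ref{few}, our arguments reprove bounds for the Tur\'an number in a more general setting. They do not turn an arbitrary matrix avoiding $I_k$ into a $K_k^{(k-1)}$-free hypergraph. Such a conversion seems to be needed for fixed $k\ge4$, where the Tur\'an density is unknown.

\begin{quest}
Is $f(r,4)=(1+o(1))\,ex(r+3,K_4^{(3)})$ as $r\to\infty$?
\end{quest}

Theorems~\ref{weights} and~\ref{parity} are the cases $j=1$ and $j=2$ of the following statement. Its case $j=r$ implies Conjecture~\ref{conj}.

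\begin{quest}
Let $A$ be an antichain with all column sums at least $j$ and $I_{d+1}\nprec A$. Is it true that
\[
\Phi_d(A)\le1-\frac{C(j+d,j,j-1)}{\binom{j+d}j}\ ?
\]
\end{quest}

\end{document}
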